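\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Po}{\mathbb P}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\E}{\mathcal E}
\newcommand{\de}{\partial}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A long $\C^2$ up to blow-ups]{A long $\C^2$ without meromorphic functions, up to blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complex surface without nonconstant meromorphic
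functions and without K\"ahler metrics which is an increasing union
of copies of $\C^2$, each blown up finitely many times. We also
construct an Oka structure on $\R^4$ with the same two properties and
with no closed complex curves. Whether an increasing union of copies
of $\C^2$ itself can behave in this way is left open.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Fornaess} Forn\ae ss discovered that an increasing union of
balls need not be a Stein manifold. The same question was then
raised for a {\sl long $\C^2$}, that is, a complex surface exhausted
by an increasing sequence of open sets biholomorphic to $\C^2$. Wold
\cite{Wold2} obtained a non-Stein example from his non-Runge
Fatou--Bieberbach domain \cite{Wold1}, and Boc Thaler and
Forstneri\v c \cite{BTF} later found a long $\C^2$ on which all
holomorphic functions are constant. An account of this subject, and
of the Oka manifolds which appear below, is in the book \cite{Fbook}.

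Boc Thaler and Forstneri\v c asked whether the {\sl meromorphic}
functions can be eliminated as well, and what can be said about
analytic subvarieties of such manifolds. The absence of holomorphic
functions is of no help here. Indeed, Boudreaux and Shafikov
\cite{BS} showed that a long $\C^2$ may have only constant
holomorphic functions while its meromorphic functions separate
points and give local coordinates.

The difficulty lies in the supply of Fatou--Bieberbach domains.
Wold's domain is not Runge in $\C^2$, but it is Runge in
$\C^*\times\C$, so its holomorphic functions are still limits of
rational ones. What one needs is a copy of $\C^2$ on which even
meromorphic approximation fails.

In this paper we find such a copy in the blow-up of $\C^2$ at one
point. Since blowing up does not affect meromorphic functions, it is
natural to enlarge the class of long $\C^2$'s accordingly.

\begin{definition}
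A {\sl blown-up plane of length $k\geq0$} is a complex surface $Y$
with a map $\pi:Y\to\C^2$ which is a composition of $k$ blow-ups of
points. The $k$ smooth compact rational curves contracted by $\pi$
are the {\sl exceptional curves} of $Y$.
\end{definition}

By a {\sl closed curve} in a complex surface we mean a closed complex
analytic subset of pure dimension one. A real $2$-form $\omega$ is
{\sl semipositive} if $\omega(v,Jv)\geq0$ for all tangent vectors
$v$, where $J$ is the complex structure. Our main result is the
following.

\begin{theorem}\label{main}
There exists a complex surface $X$, exhausted by open sets
$\C^2=X_0\subset X_1\subset\cdots$ with $X_k$ a blown-up plane of
length $k$, such that
\begin{enumerate}
\item every irreducible closed curve in $X$ is an exceptional curve
of some $X_k$;
\item every meromorphic function on $X$ is constant;
\item every smooth closed semipositive $2$-form $\omega$ on $X$
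satisfies $\omega(v,Jv)=0$ for all $v$.
\end{enumerate}
\end{theorem}

By (3), $X$ is not K\"ahler, its complex structure is not tamed by
any symplectic form, and all holomorphic maps from $X$ to K\"ahler
manifolds are constant.

The blow-ups can be dispensed with if the copies of $\C^2$ are
allowed to be immersed:

\begin{theorem}\label{balls}
There exist an Oka surface $X'$ diffeomorphic to $\R^4$, locally
biholomorphic maps $h_k:\C^2\to X'$ with increasing images, and balls
$B_k\subset\C^2$, such that $h_k$ is injective on $B_k$ and the sets
$h_k(B_k)$ increase to $X'$. The surface $X'$ contains no closed
curve, and it has properties {\rm(2)} and {\rm(3)} of
Theorem~\ref{main}.
\end{theorem}

The first non-K\"ahler complex structures on $\R^4$ are due to Di
Scala, Kasuya and Zuddas \cite{DKZ}. In contrast with $X'$, their
surfaces contain compact curves and map holomorphically onto $\Po^1$.

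Neither theorem answers the question of Boc Thaler and Forstneri\v c
for a long $\C^2$ in the strict sense. Remark \ref{strict} isolates
the one ingredient which is missing for that.

The inductive scheme, in which a fixed map is composed with suitable
automorphisms of $\C^2$, is that of \cite{Wold2} and \cite{BTF}. In
place of large polynomial hulls we produce null-homologous cycles
which are holomorphic except for a thin annulus. These play the role
of the null-homologous curves in Hironaka's non-K\"ahler threefold
\cite{Hironaka} (see Section \ref{prelim}). For Theorem \ref{main}
the fixed map is the Riemann--Hilbert map of the first Painlev\'e
equation. We study it in Section \ref{painleve}, where we also show
that meromorphic approximation fails on its image (Corollary
\ref{nonrunge}), and we prove the theorem in Section \ref{union}.
Theorem \ref{balls} is proved in Section \ref{serre} by means of
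Serre's description of $(\C^*)^2$ as an affine bundle over an
elliptic curve.

\section{Loops, automorphisms and cancelled discs}\label{prelim}

Let $\oD$ be the closed unit disc and $\T$ its boundary. A {\sl loop}
is a smooth map defined on $\T$, and a {\sl disc} is a map which is
holomorphic near $\oD$. The {\sl action} of a loop $f$ in $\C^2$ is
\[
I(f):=\int_f z_2\,dz_1 .
\]
We use two known facts.

\begin{itemize}
\item[(A)] If a smooth embedded circle in $\C^2$ is not polynomially
convex, then it bounds, in the sense of Stokes' formula, a
one-dimensional analytic variety of finite area (Wermer
\cite{Wermer}, Stolzenberg \cite{Stolzenberg}, Harvey and Lawson
\cite{HL}). As $dz_1\wedge dz_2$ vanishes on such a variety, an
embedded loop with nonzero action has polynomially convex image.
\item[(B)] Let $f_t:\T\to\C^2$, $t\in[0,1]$, be a smooth isotopy of
embeddings with polynomially convex images, with $f_0$ and $f_1$ real
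analytic. Then there are holomorphic automorphisms $\beta_j$ of
$\C^2$ such that $\beta_j\circ f_0\to f_1$ in $C^1(\T)$
(Forstneri\v c and Rosay \cite{FR}; see also \cite{F94}).
\end{itemize}

The next lemma is a form of the equivalence of polynomially convex
circles proved in \cite{FR}. We include its deduction from (A) and
(B).

\begin{lemma}\label{loops}
Let $f_0:\T\to\C^2$ be a real analytic embedding with $I(f_0)\neq0$.
Then the loops $\beta\circ f_0$, with $\beta$ an automorphism of
$\C^2$, are $C^1$-dense among all loops in $\C^2$.
\end{lemma}

\begin{proof}
For a loop $f=(f^1,f^2)$ set
$f^\sharp:=(-\overline{\de_\theta f^2},\overline{\de_\theta f^1})$,
where $\theta$ is the angle on $\T$. An integration by parts gives
\begin{equation}\label{variation}
I(f+\eta f^\sharp)=I(f)+\eta\int_0^{2\pi}|\de_\theta f|^2d\theta
+\eta^2I(f^\sharp),\qquad\eta\in\C .
\end{equation}
Embeddings are open and dense among loops in $\R^4$. By
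\eqref{variation}, so are embeddings with nonzero action. Hence it
suffices to approximate a real analytic embedding $f_1$ with
$I(f_1)\neq0$.

Any two embedded loops in $\R^4$ are isotopic, so let $(f_t)$ be a
smooth isotopy from $f_0$ to $f_1$. Choose $\eta_0>0$ so small that,
for $|\eta|<\eta_0$ and $t\in[0,1]$, the loop
$f_{t,\eta}:=f_t+\eta f_t^\sharp$ is embedded,
$\de_\eta I(f_{t,\eta})\neq0$, and $f_{0,\eta}$, $f_{1,\eta}$ have
nonzero action. The pairs $(t,\eta)$ with $I(f_{t,\eta})=0$ then form
a real one-dimensional manifold, whose projection to the $\eta$-plane
has measure zero. Take $\eta$ outside this projection, with
$|\eta|<\eta_0$. Go from $f_0$ to $f_{0,\eta}$ along a segment, then
through the loops $f_{t,\eta}$, and then along a segment to $f_1$.
After a change of parameter this is a smooth isotopy of embeddings
with nonzero action, and (A) and (B) apply.
\end{proof}

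We now describe the cycles to be constructed. An {\sl annulus} is a
smooth map defined on $[0,1]\times\T$. Discs, annuli and holomorphic
maps of compact bordered Riemann surfaces are regarded as integral
$2$-chains.

\begin{definition}\label{cancel}
Let $X$ be a complex surface with a Hermitian metric, and let $\E$ be
an at most countable family of compact irreducible curves in $X$. A
disc $d$ in $X$ is {\sl cancelled modulo $\E$} if there is a sequence
of null-homologous cycles
\begin{equation}\label{cycle}
d_k+A_k+e_k+C_k
\end{equation}
in $X$ with the following properties:
\begin{enumerate}
\item the $d_k$ are discs converging to $d$ in $C^1(\oD)$;
\item the $A_k$ are annuli whose areas tend to $0$, and every
neighborhood of $d(\T)$ contains the image of $A_k$ for large $k$;
\item $e_k$ is a holomorphic map of a compact connected Riemann
surface with nonempty boundary, and it sends the boundary into the
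image of $A_k$;
\item $C_k$ is a finite sum of curves of $\E$ with nonnegative
coefficients.
\end{enumerate}
\end{definition}

The choice of the metric is immaterial. In a chart, that is, an open
set of $X$ identified with an open set of $\C^2$, an {\sl affine
disc} is a map $\zeta\mapsto a+\zeta v$, $v\neq0$, which sends $\oD$
into the chart.

\begin{lemma}\label{criterion}
Let $X$ be connected. Suppose that every point not lying on a curve
of $\E$ belongs to a chart in which all affine discs are cancelled
modulo $\E$. Then every irreducible closed curve in $X$ belongs to
$\E$, and $X$ has properties {\rm(2)} and {\rm(3)} of Theorem
\ref{main}.
\end{lemma}

\begin{proof}
Let $V\notin\E$ be an irreducible closed curve. It meets each curve
of $\E$ in a finite set, so it has a point in one of the given
charts. Take an affine disc $d$ centered at that point with
$d(\T)\cap V=\emptyset$, and consider the cycles \eqref{cycle}. For
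large $k$ the annulus $A_k$ and the boundaries of $d_k$ and $e_k$
miss $V$. By the argument principle $d_k\cdot V=d\cdot V\geq1$ for
large $k$, while $e_k\cdot V\geq0$ and $C_k\cdot V\geq0$ by
positivity of intersections. This is impossible, because a
null-homologous cycle has intersection number zero with $V$.

In particular $X$ has at most countably many irreducible closed
curves. If $g$ were a nonconstant meromorphic function, the zero
divisors of $g-a$ would be nonempty for uncountably many $a\in\C$,
and no two of them would share a component. This proves (2).

Finally, let $\omega$ be closed and semipositive and let $d$ be a
cancelled disc. The integral of $\omega$ over \eqref{cycle} is zero,
and its integrals over $e_k$ and $C_k$ are nonnegative. Thus
\[
0\leq\int_d\omega=\lim_{k\to\infty}\int_{d_k}\omega
\leq\lim_{k\to\infty}\Big|\int_{A_k}\omega\Big|=0 .
\]
Hence $\omega(v,Jv)=0$ on the given charts. Their union is dense in
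$X$, and (3) follows.
\end{proof}

\section{From the first Painlev\'e equation to an embedding of $\C^2$}\label{painleve}

Let
\[
W:=\big\{\big((w_1,w_2),[\xi_1:\xi_2]\big)\in\C^2\times\Po^1:
(w_1+1)\xi_2=(w_2+1)\xi_1\big\}
\]
be the blow-up of $\C^2$ at $(-1,-1)$, and let $Q\subset W$ be the
strict transform of the conic $w_1w_2=1$.

\begin{remark}\label{homology}
The closed curve $Q$ meets the exceptional curve of $W$ once and
transversally, at $[\xi_1:\xi_2]=[1:-1]$. Since the exceptional curve
generates $H_2(W,\Z)\simeq\Z$, every $2$-cycle contained in
$W\setminus Q$ is null-homologous in $W$.
\end{remark}

The aim of this section is to prove the following.

\begin{proposition}\label{embedding}
There exist an injective holomorphic map $\Phi:\C^2\to W\setminus Q$,
a disc $\delta:\oD\to W\setminus Q$ and a real analytic embedding
$f:\T\to\C^2$ such that
\[
\delta|_\T=\Phi\circ f\qquad\text{and}\qquad I(f)=2\pi i .
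\]
\end{proposition}

The proof rests on the classical isomonodromy description of the
first Painlev\'e equation
\begin{equation}\label{PI}
y''=6y^2+x,
\end{equation}
which goes back to Jimbo and Miwa \cite{JM}. We state it in the
normalization of Kapaev \cite{Kapaev}. The general theory, including
the dependence on parameters, is in \cite{FIKN}, and the geometry of
the resulting map is studied by van der Put and Saito \cite{PS}.

\begin{theorem}\label{stokes}
For $(x,y,z)\in\C^3$ consider the linear system
\[
\frac{d\Psi}{d\lambda}=\mathcal A\Psi,\qquad
\mathcal A=\begin{pmatrix}-z&2\lambda^2+2y\lambda+2y^2+x\\
2(\lambda-y)&z\end{pmatrix},
\]
and set $\vartheta:=\frac45\lambda^{5/2}+x\lambda^{1/2}$ and
$L:=\diag(\lambda^{1/4},\lambda^{-1/4})$. For every $k\in\Z$ there is
a unique entire fundamental solution $\Psi_k$ such that
\[
\Psi_k=L\,\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
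\big(\mathrm{Id}+O(\lambda^{-1/2})\big)
\diag(e^{\vartheta},e^{-\vartheta})
\]
as $\lambda\to\infty$ in closed subsectors of
$(2k-3)\pi/5<\arg\lambda<(2k+1)\pi/5$. The constant matrix
$\Psi_k^{-1}\Psi_{k+1}$ is unipotent, lower triangular for even $k$
and upper triangular for odd $k$. Its off-diagonal entry
$s_k(x,y,z)$ is an entire function, and
\begin{equation}\label{cyclic}
s_{k+5}=s_k,\qquad 1+s_ks_{k+1}=-is_{k+3}.
\end{equation}
If $y(x)$ is a holomorphic solution of \eqref{PI} on a connected open
set, then $s_k(x,y(x),y'(x))$ does not depend on $x$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{embedding}]
Set $m_k:=is_k$, with indices modulo $5$. By \eqref{cyclic}, the
entire map $m=(m_0,\ldots,m_4)$ takes values in
\[
M:=\{m\in\C^5: m_km_{k+1}=1+m_{k+3}\ \text{for all }k\}.
\]

{\bf 1.} {\sl The formula $\iota(m):=((m_0,m_1),[m_2:m_4])$ defines
an injective holomorphic map $\iota:M\to W\setminus Q$.} On $M$ we
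have
\begin{gather*}
m_0m_1=1+m_3,\qquad m_1m_2=1+m_4,\\
m_2m_3=1+m_0,\qquad m_3m_4=1+m_1 .
\end{gather*}
By the second relation $m_2$ and $m_4$ do not vanish together, and by
the last two $\iota(m)\in W$. The first relation recovers $m_3$ from
$(m_0,m_1)$. If $m_3\neq0$, then $m_0m_1\neq1$, so
$\iota(m)\notin Q$, and the last two relations recover $m_2$ and
$m_4$. If $m_3=0$, then $m_0=m_1=-1$ and $m_2+m_4=-1$. In this case
$[m_2:m_4]$ differs from $[1:-1]$ and determines $m_2$ and $m_4$.

{\bf 2.} {\sl The map $\Phi(y,z):=\iota(m(0,y,z))$ is injective.}
This is the usual Liouville argument. Suppose that $(y,z)$ and
$(\tilde y,\tilde z)$ have the same image. By Step 1 the two
corresponding systems, with $x=0$, have the same $s_k$. Hence the
entire matrix $R:=\widetilde\Psi_k\Psi_k^{-1}$ is independent of $k$,
and
\[
R=L\big(\mathrm{Id}+O(\lambda^{-1/2})\big)L^{-1}
=\begin{pmatrix}1+o(1)&O(1)\\o(1)&1+o(1)\end{pmatrix}
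\]
as $\lambda\to\infty$, uniformly in the direction. Therefore
$R=\left(\begin{smallmatrix}1&\kappa\\0&1\end{smallmatrix}\right)$
with $\kappa$ constant, and
$\widetilde{\mathcal A}=R\mathcal AR^{-1}$. The upper left entries
give $-\tilde z=-z+2\kappa(\lambda-y)$ for all $\lambda$. Thus
$\kappa=0$, $\widetilde{\mathcal A}=\mathcal A$ and
$(\tilde y,\tilde z)=(y,z)$.

{\bf 3.} {\sl Equation \eqref{PI} has a solution $y(x;\tau)$ with a
pole at $x=\tau$, holomorphic in $(x,\tau)$ for $|\tau|<1$ and
$0<|x-\tau|<1$.} The series
\[
y(x;\tau)=(x-\tau)^{-2}+\sum_{n\geq2}a_n(\tau)(x-\tau)^n
\]
is a formal solution if $a_2=-\tau/10$, $a_3=-1/6$, $a_4=0$ and
\[
(n-4)(n+3)a_n=6\sum_{\substack{j+l=n-2\\ j,l\geq2}}a_ja_l,
\qquad n\geq5 .
\]
The $a_n$ are polynomials in $\tau$. The last sum has $n-5$ terms, so
by induction $|a_n(\tau)|\leq1$ for $|\tau|<1$. This gives the
required convergence.

{\bf 4.} {\sl Let $c(\tau):=(y(0;\tau),\de_xy(0;\tau))$ for
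$0<|\tau|<1/2$. Then $\Phi\circ c$ extends holomorphically to
$\tau=0$, with values in $W\setminus Q$.} The points $x=0$ and
$x=1/2$ both lie in the punctured disc $0<|x-\tau|<1$. By the last
assertion of Theorem \ref{stokes},
\[
\Phi(c(\tau))=\iota\Big(m\big(\tfrac12,\,y(\tfrac12;\tau),\,
\de_xy(\tfrac12;\tau)\big)\Big).
\]
By Step 3, the right-hand side is holomorphic on the whole disc
$|\tau|<1/2$.

{\bf 5.} {\sl For small $r>0$, the loop $f(\zeta):=c(r\zeta)$ is
embedded and has action $2\pi i$.} From Step 3 we get
\[
c^1(\tau)=\tau^{-2}+\tfrac1{15}\tau^3+O(\tau^4),\qquad
c^2(\tau)=2\tau^{-3}-\tfrac3{10}\tau^2+O(\tau^3).
\]
The function $2c^1/c^2=\tau+O(\tau^6)$ is univalent near $0$, so $f$
is an embedding for small $r$. The residue of $c^2\,dc^1$ at $0$ is
$\frac25+\frac35=1$, so $I(f)=2\pi i$.

It remains to take for $\delta$ the extension of
$\zeta\mapsto\Phi(c(r\zeta))$ given by Step 4.
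\end{proof}

Being injective, $\Phi$ is a biholomorphism onto an open subset of
$W$. The following consequence is not needed later, but it shows how
this subset differs from Wold's domain.

\begin{corollary}\label{nonrunge}
There is a closed ball $K\subset\C^2$ such that the first component
of $\Phi^{-1}$ is not a uniform limit on $\Phi(K)$ of meromorphic
functions on $W$ with no poles on $\Phi(K)$.
\end{corollary}

\begin{proof}
Let $f$ and $\delta$ be as in the proof above. Take $K\supset f(\T)$
and a $2$-chain $\Gamma$ in $K$ with boundary $f$. By Remark
\ref{homology}, the cycle $\delta-\Phi_*\Gamma$ is null-homologous.
If the polar divisor $V$ of a meromorphic function $g$ misses
$\Phi(K)$, it follows that $\delta\cdot V=0$. Hence $\delta$ misses
$V$, the function $g\circ\delta$ is holomorphic on $\oD$, and
$\int_\T\zeta\,g(\Phi(f(\zeta)))\,d\zeta=0$. On the other hand,
$\int_\T\zeta f^1(\zeta)\,d\zeta=2\pi i r^{-2}$.
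\end{proof}

\section{From the embedding to unions of blown-up planes}\label{union}

We first show that one cycle of the form \eqref{cycle} can be created
at the cost of one blow-up.

\begin{proposition}\label{step}
Let $\pi:Y\to\C^2$ be a blown-up plane of length $k$, with a
Hermitian metric, and let $E$ be the union of its exceptional curves.
Let $d$ be a disc in $Y$ with $d(\T)\cap E=\emptyset$, let $U$ be a
neighborhood of $d(\T)$, and let $\epsilon>0$. Then there is a
blown-up plane $Y'$ of length $k+1$, containing $Y$ as an open
subset, and a cycle
\[
d+A+e+C
\]
which is null-homologous in $Y'$. Here $A$ is an annulus in $U$ of
area less than $\epsilon$, $e$ is a disc in $Y'$ with boundary in the
image of $A$, and $C\geq0$ is a divisor supported on $E$. The
exceptional curves of $Y$ are exceptional curves of $Y'$.
\end{proposition}

\begin{proof}
Let $\Phi$, $\delta$ and $f$ be given by Proposition \ref{embedding}.

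{\bf 1.} {\sl The annulus.} The loop $f_0(\zeta):=f(\bar\zeta)$ has
action $-2\pi i$. By Lemma \ref{loops} there is an automorphism
$\beta$ of $\C^2$ with $\beta\circ f_0$ as close as we like to
$\pi\circ d|_\T$ in $C^1$. Since $\pi$ is biholomorphic outside $E$
and $\pi(E)$ is finite, we can set
\[
A(t,\zeta):=\pi^{-1}\big((1-t)\,\pi(d(\zeta))
+t\,\beta(f_0(\zeta))\big),\qquad \gamma:=A(1,\cdot).
\]
As the approximation improves, $\de_tA$ tends uniformly to zero and
the angular derivative of $A$ stays bounded. We can therefore fix
$\beta$ so that $A$ lies in $U\setminus E$ and has area less than
$\epsilon$. We orient $A$ so that $\de A=\gamma-d|_\T$.

{\bf 2.} {\sl The surface $Y'$.} The map $\Phi\circ\beta^{-1}$
identifies $\C^2$ with an open subset of $W$. Perform on $W$, inside
this subset, the $k$ blow-ups which produce $Y$ from $\C^2$, and call
the result $\rho:Y'\to W$. Then $Y'$ is a blown-up plane of length
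$k+1$. It contains $Y=\rho^{-1}(\Phi(\C^2))$ as an open subset, and
\[
\rho|_Y=\Phi\circ\beta^{-1}\circ\pi .
\]
The curves contracted by $\rho$ are the components of $E$.

{\bf 3.} {\sl The disc $e$.} A nonconstant disc lifts holomorphically
through the blow-up of a point. Let $e$ be the lift of $\delta$ to
$Y'$. For $\zeta\in\T$ we have
\[
\rho(\gamma(\bar\zeta))=\Phi(f(\zeta))=\delta(\zeta),
\]
and $\gamma$ misses $E$. Hence $e(\zeta)=\gamma(\bar\zeta)$ on $\T$.
Thus $\de e=-\gamma$, and $\Xi:=d+A+e$ is a cycle.

{\bf 4.} {\sl The divisor $C$.} The cycle $\rho_*\Xi$ lies in
$W\setminus Q$, so it is null-homologous by Remark \ref{homology}.
The kernel of $\rho_*:H_2(Y',\Z)\to H_2(W,\Z)$ has as a basis the
total transforms $D_1,\ldots,D_k$ of the curves created by the
successive blow-ups. These are effective divisors supported on $E$,
and $D_j\cdot D_l$ equals $-1$ if $j=l$ and $0$ otherwise. It follows
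that $\Xi+C$ is null-homologous, where
\[
C:=\sum_{j=1}^k(\Xi\cdot D_j)\,D_j .
\]
The annulus $A$ misses $E$, and $d$ and $e$ are holomorphic with
boundaries outside $E$. Therefore $\Xi\cdot D_j\geq0$ for every $j$,
that is, $C\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a sequence $(j_k,n_k)_{k\geq0}$ of pairs of nonnegative integers,
with $j_k\leq k$, in which every pair occurs infinitely often. We
construct $X_k$ by induction, starting from $X_0=\C^2$.

Once $X_j$ is defined, let $E_j$ be the union of its exceptional
curves. The blow-down map makes $U_j:=X_j\setminus E_j$ a chart,
identified with the complement of a finite set in $\C^2$. We
enumerate once and for all the affine discs in $U_j$ with
coefficients in $\Q+i\Q$.

Suppose that $X_0\subset\cdots\subset X_k$ are given, and put
$j:=j_k$. The set $E_k\cap U_j$ is a proper analytic subset of $U_j$.
Take the $n_k$-th disc in $U_j$, move its center slightly so that it
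lies outside $E_k$, and then change its radius slightly. This gives
an affine disc $d_k$ in $U_j$ with $d_k(\T)\cap E_k=\emptyset$, whose
coefficients are within $2^{-k}$ of the original ones. Proposition
\ref{step} provides $X_{k+1}\supset X_k$ and a null-homologous cycle
$d_k+A_k+e_k+C_k$ in $X_{k+1}$. We may require that $A_k$ lie in
$U_j$ and that, in the Euclidean metric of this chart, it lie within
distance $2^{-k}$ of $d_k(\T)$ and have area less than $2^{-k}$.

The union $X:=\bigcup_kX_k$ is a connected complex surface. Let $\E$
be the family of the exceptional curves of all the $X_k$. The charts
$U_j$ cover every point which lies on no curve of $\E$. Any affine
disc in $U_j$ is the limit of a subsequence of $(d_k)$ along which
$j_k=j$, so it is cancelled modulo $\E$. Lemma \ref{criterion}
completes the proof.
\end{proof}

\begin{remark}\label{strict}
The blow-ups come only from the target of $\Phi$. Suppose that there
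were an injective holomorphic map $F:\C^2\to\C^2$ and a real analytic
embedded loop $f$ with $I(f)\neq0$ such that $F\circ f$ extends to a
disc. Then the proof above, with $\C^2$ in place of $W$, would give a
long $\C^2$ with no closed curves and no nonconstant meromorphic
functions. We do not know whether such an $F$ exists. The composition
of $\Phi$ with the blow-down is not an example: it contracts the
curve $\{s_3(0,y,z)=0\}$, which consists of initial values of
tronqu\'ee solutions of \eqref{PI} (see \cite{Kapaev}).
\end{remark}

\section{Unions of balls}\label{serre}

Let $\Lambda:=\Z\omega_1+\Z\omega_2$ with $\omega_1=1$ and
$\omega_2=i$. Let $\zeta_\Lambda$ be the Weierstrass zeta function of
$\Lambda$, so that
$\zeta_\Lambda(v+\omega_l)=\zeta_\Lambda(v)+\eta_l$ and
$\eta_1\omega_2-\eta_2\omega_1=2\pi i$. By the latter relation,
\[
P(v,w):=\big(e^{\omega_1w-\eta_1v},\,e^{\omega_2w-\eta_2v}\big)
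\]
is a covering map $\C^2\to(\C^*)^2$ whose deck group is generated by
the translations by $(\omega_1,\eta_1)$ and $(\omega_2,\eta_2)$. This
is the map behind Serre's example (see \cite[Chapter
VI]{Hartshorne}). It follows that $P$ is injective on
$\{|v|<1/2\}\times\C$, and that
\[
e(v):=P(v,\zeta_\Lambda(v))
\]
is a well defined holomorphic map on the punctured torus
$(\C/\Lambda)\setminus\{0\}$.

\begin{proposition}\label{stepballs}
Let $d$ be a disc in an open ball $B\subset\C^2$, let $U\subset B$ be
a neighborhood of $d(\T)$, and let $\epsilon>0$. There exist a
locally biholomorphic map $F:\C^2\to\C^2$, injective near
$\overline B$, an annulus $A$ in $U$ of area less than $\epsilon$,
and $r\in(0,1/2)$ with the following property. If
$\Sigma:=(\C/\Lambda)\setminus\{|v|<r\}$, then $e(\de\Sigma)$ lies in
the image of $F\circ A$, and $F\circ d+F\circ A+e|_\Sigma$ is a
cycle.
\end{proposition}

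\begin{proof}
The loop $f_0(\zeta):=(\zeta,1/\zeta)$ has action $2\pi i$. By Lemma
\ref{loops}, choose an automorphism $\beta$ with $\beta\circ f_0$ so
close to $d|_\T$ that the linear homotopy between these two loops
lies in $U$ and has area less than $\epsilon$. As $r\to0$, the loops
$f_r(\zeta):=(\zeta,r\zeta_\Lambda(r\zeta))$ converge to $f_0$ in
$C^1$. So for small $r$ the linear homotopy $A$ from $d|_\T$ to
$\beta\circ f_r$ has the same two properties.

Set $P_r(z_1,z_2):=P(rz_1,z_2/r)$ and $F:=P_r\circ\beta^{-1}$. The
map $P_r$ is injective where $|z_1|<1/(2r)$, hence $F$ is injective
near $\overline B$ for small $r$. Moreover
\[
F(\beta(f_r(\zeta)))=e(r\zeta),\qquad\zeta\in\T .
\]
Since $\de\Sigma$ is the circle $|v|=r$ with the clockwise
orientation, the three boundaries cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Let $(j_k,n_k)$ be as in Section \ref{union}. We construct balls
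$B_k$, starting from the unit ball $B_0$, and locally biholomorphic
maps $F_k:\C^2\to\C^2$, injective near $\overline B_k$, with
$F_k(\overline B_k)\subset B_{k+1}$. Through these maps $B_j$ is
regarded as an open subset of $B_k$ for $j\leq k$. In each $B_j$ we
enumerate the affine discs with coefficients in $\Q+i\Q$.

Given $B_k$, apply Proposition \ref{stepballs} to the $n_k$-th disc
of $B_{j_k}$, viewed in $B_k$. We require that the annulus lie in
$B_{j_k}$ and that, in the metric of this chart, it lie within
$2^{-k}$ of the boundary of the disc and have area less than
$2^{-k}$. This gives $F_k$ and a cycle in $\C^2$. Choose $B_{k+1}$ so
large that it contains this cycle, the set $F_k(\overline B_k)$, and
the sets
\begin{equation}\label{absorb}
F_k\circ\cdots\circ F_j(\{|z|\leq k\}),\qquad 0\leq j\leq k .
\end{equation}
The cycle is null-homologous in $B_{k+1}$. Consequently, in the
increasing union $X'$ of the $B_k$, every affine disc of every chart
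$B_j$ is cancelled modulo the empty family. By Lemma \ref{criterion},
$X'$ has no closed curves and satisfies (2) and (3).

By \eqref{absorb}, for $z\in\C^2$ and large $k$ the point
$F_k\circ\cdots\circ F_j(z)$ lies in $B_{k+1}$. It represents a point
$h_j(z)\in X'$ which does not depend on $k$. The map $h_j$ is locally
biholomorphic, it restricts on $B_j$ to the inclusion into $X'$, and
$h_j=h_{j+1}\circ F_j$.

A holomorphic map to $X'$ defined near a compact convex set of $\C^n$
takes values in some $B_j$, after its domain is shrunk. Approximating
it by polynomial maps to $\C^2$ and composing with $h_j$, we
approximate it by entire maps $\C^n\to X'$. Thus $X'$ is Oka.

Finally, $X'$ is an increasing union of smooth closed $4$-balls, each
smoothly embedded in the interior of the next. By the disc theorem of
differential topology, the region between two consecutive balls is
diffeomorphic to $S^3\times[0,1]$. Hence $X'$ is diffeomorphic to
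$\R^4$.
\end{proof}

\end{document}
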